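# Complete non-universality of the scaling exponents of a passive scalar convected by a white non-Gaussian flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a passive scalar in an incompressible, isotropic, self-similar random flow which is white in time but not Gaussian. The structure function exponents $\zeta_p$ are found rigorously and without perturbation theory. For every dimension $d\ge2$, every $0<\gamma<2$, every $q>2$ and every $\gamma\le\zeta<q\gamma/2$, we construct a flow with $\zeta_2=\gamma$ and $\zeta_p=\zeta$ for all $p\ge q$. More generally, every curve $\zeta_p$, $p\geq2$, permitted by Hölder's inequality and the maximum principle is realized with any prescribed accuracy. The exponents can change by a finite amount in an arbitrarily small neighborhood of Kraichnan's Gaussian ensemble. They can even differ between flows whose velocity correlation functions coincide at all orders.

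---

A scalar field stirred by a multi-scale flow departs further and further from Gaussian statistics as the scale decreases. The departure is measured by the exponents of the structure functions $S_p(r)=\langle|\theta({\bf r})-\theta({\bf 0})|^p\rangle\propto r^{\zeta_p}$. In Kraichnan's model [1] the velocity is Gaussian and white in time, with an eddy diffusivity proportional to $r^{2-\gamma}$. Then $\zeta_2=\gamma$, and the higher exponents are fixed by $\gamma$ and the dimension $d$ [2,3]. Shraiman and Siggia [4] argued that in general they also feel finer properties of the velocity. Chertkov, Falkovich and Lebedev [5] confirmed this at large $d$, to first order in the correlation time and in the fourth velocity cumulant. The dependence on the correlation time was later obtained by a two-loop renormalization group calculation [6] and in a shell model [7]. On the rigorous side, Hess-Childs and Rowan [8] proved intermittency in a deterministic flow. Armstrong and Zahedi [9] found the exponents for a steady random flow to leading order in a small Hurst exponent. That order is universal, but they also report that Gaussian and bounded flows give different growth for moments of very high order.

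How far can the exponents move? Two restrictions hold for any flow. By Hölder's inequality $\zeta_p$ is concave with $\zeta_0=0$, and by the maximum principle it does not decrease. We call a function $Z$ on $[2,\infty)$ admissible if

$$Z \text{ is concave and nondecreasing},\qquad Z(2)=\gamma,\qquad Z(p)\le p\gamma/2 . \tag{1}$$

We shall show that these restrictions are sharp. For every $d\ge2$ and $0<\gamma<2$ we prove four statements about homogeneous, isotropic, incompressible, self-similar white flows with finite velocity moments.

**(I)** For every $q>2$ and $\gamma\le\zeta<q\gamma/2$ there is a flow with

$$S_2\asymp r^\gamma,\qquad S_p=r^{\zeta+o(1)}\quad\text{for all } p\ge q . \tag{2}$$

In particular, $\zeta_4$ takes every value in $[\gamma,2\gamma)$.

**(II)** For every admissible $Z$, every $P>2$ and every $\varepsilon>0$ there is a flow with $S_2\asymp r^\gamma$ and $c\,r^{Z(p)+\varepsilon}\le S_p\le C\,r^{Z(p)-\varepsilon}$ for $2\le p\le P$.

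**(III)** There is a sequence of flows, with all velocity cumulants converging to those of Kraichnan's ensemble, for which $\zeta_p=\gamma$ at all $p\ge2$. Moreover, fix $q>2$ and $h_0<1$. If $\gamma$ exceeds some $\gamma_0(d,q,h_0)<2$, then such a sequence exists with the exponents (2), for every $\zeta\in[\gamma,h_0q]$.

**(IV)** At fixed $P$ and $\varepsilon$, the flows in (II) can be generated by velocity fields whose correlation functions of all orders do not depend on $Z$. The same holds for the dependence on $\zeta$ in (I) and (III), when $\zeta$ ranges over a closed interval.

The mechanism behind (2) is simple. A rare burst of stirring carries a contrast of order one from the pumping scale down to the scale $r$. Such bursts occur at a rate $r^{s+o(1)}$, and the contrast survives for a time $r^\gamma$, which gives $\zeta=\gamma+s$. The burst requires only a velocity of size $r^{-o(1)}$, so that the velocity moments hardly notice it. The main work is to prove that nothing else contributes more.

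Our flows are synthetic. They are built of plane waves, so the intermittency is one in time, and we make no claim about Navier–Stokes turbulence. The flows in (III) are invariant under all dilations. Those in (I) and (II) are invariant under a discrete group of dilations, and become fully invariant after averaging over one time-independent phase. Random shear waves were used by Pierrehumbert [10], and sequences of instantaneous maps on all scales appear in the one-dimensional models of Kerstein and Kalda [11]. Widely separated scales are central to [12]. For functions not subject to a transport equation, the counterpart of (II) goes back to Jaffard [13].

The scalar obeys

$$\partial_t\theta+{\bf v}\cdot\nabla\theta=\kappa\triangle\theta-\mu\theta+\phi,\qquad \nabla\cdot{\bf v}=0 . \tag{3}$$

The source $\phi$ is Gaussian, white in time and independent of ${\bf v}$. Its spatial covariance $\chi\neq0$ has a smooth isotropic spectrum supported in $1\le k\le2$. The friction $\mu>0$ is an infrared regularization. It has any fixed value and does not enter the exponents. For a given flow, the stationary solution is Gaussian with variance at most $\chi(0)/2\mu$. Hence all moments of $\theta$ are bounded uniformly in $\kappa$, and

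$$S_{p'}\le C_{p'}S_p\qquad (p'\ge p\ge2). \tag{4}$$

The velocity is a sum of pulses $\delta(t-t_0){\bf u}({\bf x})$. Each pulse moves the fluid by a volume-preserving map, which we call a kick:

$$\Phi({\bf x})={\bf x}+{\bf u}({\bf x}),\qquad {\bf u}({\bf x})=a\,{\bf e}\,\sin({\bf n}\cdot{\bf x}/w+\alpha). \tag{5}$$

Here $({\bf e},{\bf n})$ is a uniformly distributed orthonormal pair and $\alpha$ is a uniform phase, all drawn independently for each kick. The ratio $B=a/w$ is the slope of the kick. Since $\Phi^{-1}$ has the same law as $\Phi$, we may let a kick act by $\theta\to\theta\circ\Phi$.

Kicks occur at Poisson times and have scales $\ell$ distributed with a measure $\rho$. We use two backgrounds.

- In the *lacunary* background, $\rho$ counts the levels $\ell=\ell_*\Lambda^{-\nu}$, $\nu\in\mathbb Z$. The kicks have $a=\ell$, $w=\ell/B$ and rate $\ell^{-\gamma}\rho(d\ell)$. Both $B$ and $\Lambda$ are large.
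- In the *weak* background, $\rho=d\ell/\ell$. The kicks have $a=B\ell$, $w=\ell$ and rate $B^{-2}\ell^{-\gamma}\rho(d\ell)$, with a small $B\le1/2$. In this case we put $\Lambda=2$.

To the background we add independent Poisson bursts. A burst of length $N$ and scale $\ell$ is the instantaneous composition of $N$ independent kicks with $a=\ell$ and slope $N$. It displaces points by at most $N\ell$, and its Lipschitz constant is at most $M=(N+1)^N$. Its rate is

$$e^{-N}M^{-s}\,\ell^{-\gamma}\rho(d\ell),\qquad s\ge0 . \tag{6}$$

For (I) and (III) we take all lengths $N\ge N_0$ and a constant $s=\zeta-\gamma$, and we put $P=q$. For (II) we take the lacunary background and a single length $N=N_0$, and we let $s=s(\nu/L)$ depend on the level. The function $s(\cdot)$ is smooth and 1-periodic, with values in $[0,\gamma P/2]$. The integers $N_0$ and $L$ are large.

The law of the flow is invariant under $({\bf x},t)\to(R{\bf x},R^\gamma t)$. This holds for all $R$ with the weak background, and for $R=\Lambda$ or $R=\Lambda^L$ with the lacunary one. Our bounds are uniform in $\ell_*$, so one may also average $\ln\ell_*$ over a period to get invariance for all $R$. The pair correlator of a fully invariant flow is Kraichnan's, since symmetry and incompressibility fix it up to a factor. In the weak background the cumulant of order $n$ is proportional to $B^{n-2}$, and the bursts add a term of order $\sum_{N\ge N_0}N^{2n}e^{-N}$ at most. The cumulants therefore tend to Kraichnan's as $B\to0$ and $N_0\to\infty$.

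We now keep only the scales $\eta\le\ell\le1$, where $\eta>0$ is any viscous cutoff with $\eta^{2-\gamma}\le(2-\gamma)\kappa/2$. The total rate of events is then finite, and (3) has an elementary meaning. All bounds on $S_p$ will hold for $Cr_d\le r\le1/\Lambda$, where $r_d=\kappa^{1/(2-\gamma)}$. The exponents refer to the limit $\kappa\to0$ followed by $r\to0$.

In the estimates below, $c$ and $C$ are positive constants independent of $\kappa,\eta,r,\ell_*,N,N_0,L$ and $s$. In estimates for a single kick they are also independent of $B$ and $\Lambda$. We shall use the damping rate

$$\Gamma(k)=\kappa k^2+\int_\eta^1\min(1,\ell^2k^2)\,\ell^{-\gamma}\rho(d\ell)\ \ge\ c\min(k^2,k^\gamma). \tag{7}$$

The lower bound comes from the scales just below $\min(1,1/k)$, or from $\kappa k^2$ if those scales are cut off.

Let us start with the second moments. A kick turns $e^{i{\bf k}\cdot{\bf x}}$ into $\sum_mJ_m(z)e^{im\alpha}e^{i{\bf k}'\cdot{\bf x}}$, where

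$${\bf k}'={\bf k}+m{\bf n}/w,\qquad z=a\,{\bf k}\cdot{\bf e}.$$

Averaging over $\alpha$ removes the cross terms. The spectrum of the scalar is thus transported by a Markov process ${\bf k}_t$ which, at each kick, chooses $m$ with probability $J_m^2(z)$, and which is killed at the rate $2\kappa k^2$. The same is true if the times, scales and lengths of the events are prescribed. Hence, for any condition ${\cal A}$ on this schedule,

$$\big\langle[\theta({\bf r})-\theta({\bf 0})]^2\,1_{\cal A}\big\rangle\asymp\int_0^\infty dt\,e^{-2\mu t}\,\mathbb E\big[\min(1,k_t^2r^2)\,1_{\rm alive}\,1_{{\cal A}_t}\big]. \tag{8}$$

Here ${\bf k}_0$ is drawn from the normalized source spectrum, and ${\cal A}_t$ means that ${\cal A}$ holds when $t$ is taken as the observation time. We used isotropy to average $1-\cos{\bf k}\cdot{\bf r}$ over directions.

The jump of one kick is symmetric in $m$, with $\sum m^2J_m^2=z^2/2$ and $\sum m^4J_m^2=z^2/2+3z^4/8$. It satisfies

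$$\Pr(m\ne0)\asymp\min(1,a^2k^2), \tag{9}$$

$$\Pr(m\ne0,\ k'\le Rk)\le CR\min(1,a^2R^2k^2)\qquad(R\le1), \tag{10}$$

$$\Pr(m\ne0,\ k'\le Rk)\le C[(1+R)/B]^{1/2}\qquad(R>0). \tag{11}$$

Indeed, (9) follows from $1-J_0^2(z)\asymp\min(1,z^2)$. For (10), note that the component of ${\bf k}$ normal to ${\bf n}$ is conserved. It is at most $Rk$ with probability at most $CR$, and in that case $|z|\le aRk$. The event in (11) requires $1\le|m|\le m_0=(1+R)wk$. The standard bound $J_m^2(z)\le C/|z|$ for $|m|\le|z|/2$ gives this a conditional probability at most $\min(1,Cm_0/|z|)\le(Cm_0/|z|)^{1/2}$. The last expression is integrable over ${\bf e}$.

If $ak\ge1$, the variable $m/ak$ has second moment $1/2d$ and fourth moment at most 1. By the Paley–Zygmund and Chebyshev inequalities there is $c_1=c_1(d)>0$ such that, for large $B$,

$$\Pr(c_1Bk\le k'\le Bk/c_1)\ge c_1\qquad(ak\ge1). \tag{12}$$

We control the process by a negative power of $k$, as was done for Kraichnan's model in [14]. Put $W=k^{-1/2}$, with $W=0$ after killing, and let ${\cal G}$ be the generator. We claim that

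$${\cal G}W\le-c\min(k^2,k^\gamma)\,W . \tag{13}$$

If $wk\le1/3$, every jump at least doubles $k$. By (9), the kick then lowers the mean of $W$ by a fraction at least $c\min(1,a^2k^2)$. If $wk>1/3$ and $B$ is large, then $\Pr(m\neq0)\ge c$, while

$$\mathbb E[(k/k')^{1/2};\,m\ne0]=\frac12\int_0^\infty \Pr(m\ne0,\ k'\le Rk)\,\frac{dR}{R^{3/2}}$$

tends to zero uniformly as $B\to\infty$, by (10), (11) and dominated convergence. So the same conclusion holds. Bursts therefore do not increase the mean of $W$, and (7) gives (13) for the lacunary background.

For the weak background it remains to treat $wk>1/3$. Choose units with $k=1$ and set

$$I(y)=\frac{({\bf k}\cdot{\bf e})^2}{y^2}\left[\frac{W({\bf k}+y{\bf n})+W({\bf k}-y{\bf n})}2-1\right].$$

This function is uniformly Lipschitz in $y$, because $|{\bf k}\pm y{\bf n}|\ge|{\bf k}\cdot{\bf e}|$. The mean change of $W$ equals $\frac12B^2\,\mathbb E\sum_m\pi_mI(m/w)$, where $\pi_m=2m^2J_m^2/z^2$ is a probability distribution. Since

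$$\sum_m\pi_m(|m|-1)^2\le\sum_m\pi_m(m^2-1)=3z^2/4\le B^2w^2,$$

the mean change is $\frac12B^2\,\mathbb E I(1/w)+O(B^3)$. Averaging $({\bf k}\cdot{\bf e})^2$ over ${\bf e}$ gives a multiple of the squared sine of the angle between ${\bf k}$ and ${\bf n}$. This weight converts the average over ${\bf n}$ into a spherical mean in $d+2$ dimensions, where $W$ is superharmonic. Thus $\mathbb EI\le0$. These kicks exist only for $k>1/3$ and add at most $CBk^\gamma W$ to ${\cal G}W$. For small $B$ the other kicks and the killing outweigh this term, and (13) follows.

Now apply Dynkin's formula to the bounded concave function $F=W/(W+K^{-1/2})$ of $W$. By concavity ${\cal G}F\le F'(W)\,{\cal G}W$, and $WF'(W)\ge c$ for $K\le k\le2K$. Therefore, from any starting point,

$$\mathbb E\,[\text{time spent alive in } K\le k\le2K]\le C/\min(K^2,K^\gamma). \tag{14}$$

We use (14) in (8) for $k\ge1$, and the factor $e^{-2\mu t}$ for $k<1$. This gives $S_2\le Cr^\gamma$.

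The lower bounds rest on a passage property. There is a constant $U$ such that, whenever $1\le k_0\le K\le c/r_d$, the process started at $k_0$ enters $K\le k\le UK$ alive, within a time $Ck_0^{-\gamma}$, with probability at least $1/2$. To see this, we bound four ways of failing by $1/10$ each.

First, $W$ is a supermartingale, so $k$ ever falls below $k_0/100$ with probability at most $1/10$. Second, by (14) the mean time spent above $k_0/100$ is at most $Ck_0^{-\gamma}$, and Markov's inequality applies. Third, by (14) the probability of being killed between $k_0/100$ and $K$ is at most $C\kappa K^{2-\gamma}$.

The fourth way is to jump from $k\le K$ to above $UK$. A burst changes ${\bf k}$ with probability at most $(N\ell k)^2$, and it has $\mathbb Ek'^2\le M^2k^2$. Put $\epsilon=\min(1,Mk/UK)$. Bursts of length $N$ then overshoot at a rate at most

$$e^{-N}\int\min\{(N\ell k)^2,\epsilon^2\}\,\ell^{-\gamma}\rho(d\ell)\le Ce^{-N}(Nk)^\gamma\epsilon^{2-\gamma}. \tag{15}$$

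Background kicks obey the same bound with $N=1$ and $M=1+B$. By (14), the probability of overshooting is at most $C\sum_Ne^{-N}N^\gamma\sum_{n\ge0}\min(1,2^{-n}M/U)^{2-\gamma}$. The inner sum is at most $C\ln 2M$ and tends to zero as $U\to\infty$. This proves the passage property. Taking $\epsilon=1$ in (15), we also see that the total rate of leaving a state with $k\le U/r_d$ is at most $Ck^\gamma$.

We can now follow the scalar through a chain of $J\ge0$ bursts of length $N$. Take wave numbers with

$$K_1\ge\Lambda,\qquad K_{i+1}\ge C_*^NMK_i,\qquad K_{J+1}=1/r,$$

where $C_*=\Lambda U/c_1$. Bursts of length $N$ with $1/K_i\le\ell<\Lambda/K_i$ will be called of type $i$. Their rate is comparable to $e^{-N}M^{-s_i}K_i^\gamma$, where $s_i$ is their value of $s$.

Consider the following history. The process passes into $[K_1,UK_1]$. Its next jump occurs within a time $K_1^{-\gamma}$ and is a burst of type 1, each kick of which satisfies the inequalities in (12). It then passes into $[K_2,UK_2]$, and so on. After reaching $[1/r,U/r]$ it stays at the same point for a time $r^\gamma$. By the passage property, (12) and the strong Markov property, this history has probability at least $c\prod_iC^{-N}M^{-s_i}$. Its total duration is at most $C$, and the part after the $i$-th burst lasts at most $\tau_i=C^N(MK_i)^{-\gamma}$.

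Let ${\cal A}$ be the condition that, for every $i$, a burst of type $i$ occurred within the time $\tau_i$ before the observation. It holds throughout the final stay. From (8) and the independence of different types,

$$\big\langle[\theta({\bf r})-\theta({\bf 0})]^21_{\cal A}\big\rangle\ge c\,r^\gamma\prod_iC^{-N}M^{-s_i},\qquad \Pr({\cal A})\le\prod_iC^NM^{-s_i-\gamma}.$$

By Hölder's inequality the first average is at most $S_p^{2/p}\Pr({\cal A})^{1-2/p}$. Hence, for every $p\ge2$,

$$S_p(r)\ge c^p\,r^{p\gamma/2}\prod_{i=1}^JC^{-pN}M^{p\gamma/2-\gamma-s_i}. \tag{16}$$

The case $J=0$ completes the proof that $S_2\asymp r^\gamma$ for all our flows.

We turn to the matching upper bound. Fix $2\le p\le P$ and write $\|f\|=\langle|f({\bf 0})|^p\rangle^{1/p}$ for a homogeneous field $f$. When a random map is present, the average includes it. Let $\Delta_j$ be smooth dyadic Fourier multipliers with sum 1, with even kernels $\psi_j$, supported in $2^{j-1}\le k\le2^{j+1}$. Put $\theta_j=\Delta_j\theta$ and $\tilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. Then $\theta=\sum_j\theta_j$ up to a spatial constant, and $\|\theta_j\|\le C$.

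Denote by $D_j=\|\Delta_j(\theta\circ\Phi)\|^p-\|\theta_j\|^p$ the effect of one event, and by $\Pi$ the rate measure on the kinds of events. For $j\ge2$ the source does not act on $\theta_j$. Stationarity of $\|\theta_j\|^p$ then gives

$$\int D_j\,d\Pi\ \ge\ \kappa p(p-1)\langle|\theta_j|^{p-2}|\nabla\theta_j|^2\rangle . \tag{17}$$

We shall turn (17) into a maximum principle in the index $j$.

For one kick write $f\circ\Phi={\cal M}f+{\cal R}f$, where ${\cal M}f({\bf x})=\int f({\bf x}+a{\bf e}\sin\alpha)\,d\alpha/2\pi$ is the average over the phase. Put $\lambda=\min(1,a2^j)$. Both ${\cal M}$ and molecular diffusion damp the block $\theta_j$:

$$\|{\cal M}\theta_j\|^p\le(1-c\lambda^2)\|\theta_j\|^p,\qquad\langle|\theta_j|^{p-2}|\nabla\theta_j|^2\rangle\ge c\,4^j\|\theta_j\|^p . \tag{18}$$

The second inequality is of a known type [15], and one argument proves both. Let $g=|\theta_j|^{p/2}\,{\rm sign}\,\theta_j$, let $E_g$ be its spectral measure, and let $V=\int\min(1,4^{-j}k^2)\,dE_g$. Then

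$$\|\theta_j(\cdot+{\bf y})-\theta_j\|^p\le C\langle[g({\bf y})-g({\bf 0})]^2\rangle\le C(1+4^jy^2)V .$$

Since $\theta_j=\tilde\Delta_j\theta_j$ and the kernel of $\tilde\Delta_j$ has zero integral, $\|\theta_j\|^p\le CV$. The gradient term in (18) is a constant times $\int k^2dE_g\ge4^jV$. Next, the excess of the function $|x|^p$ over its tangent at $x'$ is at least $c(|x|+|x'|)^{p-2}(x-x')^2$. Hence $\|\theta_j\|^p-\|{\cal M}\theta_j\|^p$ is at least $c$ times the mean variance of $g(a{\bf e}\sin\alpha)$ with respect to $\alpha$. That variance is $\int\mathbb E[1-J_0^2(z)]\,dE_g$, which is at least $c\lambda^2V$ by (9).

The operator ${\cal R}$ transfers the scalar between blocks. Let $T_{ji}$ be the norm of $\Delta_j{\cal R}\tilde\Delta_i$ with respect to $\|\cdot\|$. We have

$$T_{ji}\le C\min\{\lambda,\ a2^i,\ (1+B)2^{i-j}\}, \tag{19}$$

$$T_{ji}\le C\lambda\,2^{(j-i)/P}\quad(i\ge j),\qquad T_{ji}\le C\left[\frac{1+2^{j-i}}B\right]^{1/(2P)}, \tag{20}$$

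$$T_{ji}=0\quad\text{if } w2^j\le1/8\text{ and } w2^i\le1/8 . \tag{21}$$

The bounds (19) hold for each realization of the kick. The first holds because the kernel $\psi_j(\Phi^{-1}{\bf y})-\psi_j({\bf y})$ has $L^1$ norm at most $C\lambda$. The second follows from $|{\bf u}|\le a$ and $\|\nabla\tilde\Delta_if\|\le C2^i\|f\|$. The third follows, as in Vishik's composition estimate [16], from the identity

$$\Delta_j(f\circ\Phi)({\bf 0})=\int\psi_j({\bf y})\,[f(\Phi{\bf y})-f(\Phi{\bf 0})]\,d{\bf y}. \tag{22}$$

For $p=2$, the quantity $T_{ji}^2$ is at most $C\sup\Pr(m\ne0,\ k'\le2^{j+1})$, the supremum being over $2^{i-2}\le k\le2^{i+2}$. This gives (21). For $p=\infty$ we still have $T_{ji}\le C\lambda$. Riesz–Thorin interpolation on the probability space, combined with (10) and (11), gives (20).

We compare $\|\theta_j\|$ with a continuous positive profile $b(k)$, normalized by $b(1)=1$. Its local exponent is

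$$h=\min\{h_0,\ (\gamma+s)/p\}.$$

For the weak background we take $b=k^{-h}$, with $h_0<1$ as in (III). For the lacunary background we fix any $0<h_0<\gamma/2$. We choose $\vartheta$ with $1-\gamma/2<\vartheta<1-h_0$, and then $0<\sigma<1/P$ so small that

$$\beta=\frac{h_0+\sigma\vartheta}{1-\vartheta}<1 .$$

For each level $\ell$, including the levels beyond the cutoffs, we set

$$\frac{d\ln b}{d\ln k}=\begin{cases}\sigma,&1<\ell k<\Lambda^\vartheta,\\[2pt] -(h+\sigma\vartheta)/(1-\vartheta),&\Lambda^\vartheta<\ell k<\Lambda .\end{cases} \tag{23}$$

In the first interval the level $\ell$ stretches the scalar, and in the second the next level damps it. The profile drops by $\Lambda^{-h}$ per level, and its logarithmic slope lies in $[-\beta,\sigma]$.

Put $b_j=b(2^j)$ and $H=\sup_j\|\theta_j\|/b_j$. Since $h$ stays in a compact subset of $(0,1)$,

$$\omega(r):=\sup_{y\le r}\|\theta(\cdot+{\bf y})-\theta\|\le C\sum_i\min(1,2^ir)\|\theta_i\|\le CH\,b(1/r). \tag{24}$$

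Our aim is to show that $H\le C$.

First, $H$ is finite at fixed $\kappa$ and $\eta$; in this paragraph the constants may depend on all parameters. Let $\bar s$ and $\bar h$ be the maxima of $s$ and $h$. By (6), the Lipschitz constant of an event has a finite moment of order $\bar s$ under $\Pi$. Suppose that $\omega(r)\le C\min(1,r)^{h'}$, which is true for $h'=0$. Then (17), (18) and (22) give $\|\theta_j\|^p\le C2^{-j[2+\min(ph',\bar s)]}$ for $j\ge2$. So $ph'$ may be replaced by the smaller of $p\bar h$ and $2+\min(ph',\bar s)$. As $p\bar h<2+\bar s$, finitely many steps reach $h'=\bar h$. Thus $H<\infty$.

Choose $j$ with $\|\theta_j\|\ge Hb_j/2$, and write $k=2^j$ and $\Theta=Hb_j$. If $k<2\Lambda$, then $b_j\ge c$ and $H\le C$. We shall show that $k\ge2\Lambda$ contradicts (17). The tool is the elementary inequality

$$|X+Y|^p\le|X|^p+p|X|^{p-2}XY+C(|X|^{p-2}Y^2+|Y|^p). \tag{25}$$

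Take $X={\cal M}\theta_j$ and $Y=\Delta_j{\cal R}\theta$. The linear term vanishes on averaging over $\alpha$. By (18), one kick has

$$D_j\le[-c\lambda^2+C(G^2+G^p)]\,\Theta^p,\qquad G=\sum_iT_{ji}\,b_i/b_j . \tag{26}$$

If $wk\le1/8$, then (20) and (21) give

$$G\le C\lambda\,(wk)^{1/P-\sigma}, \tag{27}$$

where $\sigma=0$ for the weak background.

Consider the lacunary background. We claim that $G\le\epsilon_B\lambda$ whenever $\ell k\le\Lambda^\vartheta$, where $\epsilon_B\to0$ as $B\to\infty$, uniformly in $\Lambda$. For $\ell k\le B^{1/2}$ this is (27). For $B^{1/2}<\ell k\le\Lambda^\vartheta$ we have $\lambda=1$, and $k$ lies on a rising part of the profile. By (19), the terms with $\ell2^i<1$ contribute at most

$$C(\ell k)^{-\sigma}\sum_{\ell2^i<1}(\ell2^i)^{1-\beta}\le CB^{-\sigma/2}.$$

The other terms have $b_i/b_j\le2^{\sigma(i-j)}$. By (19) and (20), they contribute at most

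$$C\sum_{n\in\mathbb Z}2^{\sigma n}\min\left\{1,\ 2^{-n/P},\ \big[(1+2^{-n})/B\big]^{1/(2P)}\right\}.$$

This tends to zero by dominated convergence, which proves the claim. We fix $B$ so large that the negative term in (26) dominates on all these levels.

On the remaining levels, (19) and (20) give $G^2+G^p\le C_B$ with $C_B$ independent of $\Lambda$, because $\beta<1$ and $\sigma<1/P$. Let $\ell_1$ be the smallest level with $\ell_1k>\Lambda^\vartheta$. For large $\Lambda$, the remaining levels have total rate at most $2\ell_1^{-\gamma}$. The next level $\ell_1/\Lambda$ is at most 1, and it contributes at least $\ell_1^{-\gamma}\Lambda^{\gamma-2+2\vartheta}$ to $\Gamma(k)$. If it is cut off, $\kappa k^2$ contributes as much. Since $\gamma-2+2\vartheta>0$, we can fix $\Lambda$ so large that the remaining levels are negligible compared with $\Gamma(k)$. By (7) and (18) we obtain, with some $c_2>0$,

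$$\int_{\rm background}D_j\,d\Pi-\kappa p(p-1)\langle|\theta_j|^{p-2}|\nabla\theta_j|^2\rangle\le-c_2k^\gamma\Theta^p . \tag{28}$$

The weak background obeys (28) when $\gamma$ is close to 2. In this paragraph $\gamma\ge1$, and the constants depend only on $d$, $q$ and $h_0$. For $\ell k\le1/8$, (26) and (27) give

$$D_j\le B^2(\ell k)^2\big[-c+C(\ell k)^{2/P}\big]\Theta^p .$$

For $\ell k>1/8$, homogeneity allows us to remove the uniform displacement. We replace ${\bf u}$ by $\tilde{\bf u}={\bf u}-{\bf u}({\bf 0})$, which has zero mean and satisfies $|\tilde{\bf u}({\bf y})|\le By$. Then $\Delta_j(\theta\circ\Phi)({\bf 0})$ has the law of $\int\psi_j({\bf y}-\tilde{\bf u}({\bf y}))[\theta({\bf y})-\theta({\bf 0})]\,d{\bf y}$. We expand $\psi_j$ in $\tilde{\bf u}$ and use (24). The first-order term has norm at most $CB\Theta$ and zero mean over the kick. The remainder has norm at most $CB^2\Theta$. By (25), $D_j\le CB^2\Theta^p$. We integrate over $\ell$ and use $\kappa\ge\eta^{2-\gamma}/(2-\gamma)$ in place of the missing small scales. The left side of (28) is then at most

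$$\left[-\frac{c}{2-\gamma}+C\right]k^\gamma\Theta^p ,$$

and the bracket is negative for $\gamma>\gamma_0(d,q,h_0)$.

It remains to add the bursts. Put $\xi=N\ell k$. If $\xi\le1$, use (25) with $X=\theta_j({\bf 0})$ and

$$Y=\int[\psi_j(\Phi^{-1}{\bf y})-\psi_j({\bf y})]\,[\theta({\bf y})-\theta({\bf 0})]\,d{\bf y}.$$

By (24), $\|Y\|\le C\xi\Theta$. The mean of $Y$ over the burst is the mean of $\theta_j(\Phi{\bf 0})-\theta_j({\bf 0})$. Its norm is at most $C\xi^2\Theta$, because $\Phi{\bf 0}$ has a symmetric law. Thus $D_j\le C\xi^2\Theta^p$. If $\xi>1$, then $|\Phi{\bf y}-\Phi{\bf 0}|\le\min(M,\xi)(2+ky)/k$, so (22) and (24) give

$$D_j\le CH^p\,b\big(k/\min(M,\xi)\big)^p\le C\min(M,\xi)^{\gamma+s}\,\Theta^p .$$

For constant $s$ we integrate these bounds with the rate (6). The integral over $\xi$ is at most $CM^s\ln M$, and the powers of $M$ cancel:

$$\int_{\rm bursts}D_j\,d\Pi\le Ck^\gamma\Theta^p\sum_{N\ge N_0}e^{-N}N^\gamma\ln M . \tag{29}$$

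The same bound holds in case (II), provided that $L$ is chosen large after $N$ and $s(\cdot)$. Over the levels with $1\le\xi\le NM^{P/\gamma}$, the exponent $s$ then varies by less than $1/\ln M$ and can be treated as constant. The larger levels have $D_j\le CM^P\Theta^p$ and total rate at most $Ce^{-N}k^\gamma M^{-P}$. For $\xi<1$ we only need $s\ge0$.

For large $N_0$ the right side of (29) is less than $c_2k^\gamma\Theta^p$. Then (28) and (29) contradict (17). Hence $H\le C$, and by (24)

$$S_p(r)\le C\,b(1/r)^p . \tag{30}$$

Statements (I) and (III) now follow. For (I) take the lacunary background with $h_0\geq\zeta/q$, and for (III) the weak one. At $p=q$, (30) gives $S_q\le Cr^\zeta$, and (4) extends this bound to all $p\ge q$. In the first part of (III), where $s=0$ and $\gamma$ is arbitrary, we use instead $S_p\le C_pS_2\le C_p'r^\gamma$. For the lower bound take $J=1$ and $K_1=\Lambda$ in (16), and let $N$ be the largest length with $\Lambda C_*^NM\le1/r$. Then $N=o(\ln1/r)$ and $M=r^{-1+o(1)}$. Thus $S_p\ge r^{\gamma+s+o(1)}$, which proves (2).

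To prove (II), we represent $Z$ as a mixture of curves with one corner. By (1), $2Z'(p)/\gamma$ is nonincreasing with values in $[0,1]$. It therefore equals $\Pr(p_*>p)$ for a random variable $p_*\in[2,\infty]$, and $Z(p)=\frac\gamma2\,\mathbb E\min(p,p_*)$. For $p\le P$ we may truncate $p_*$ at $P$. We realize $\gamma(p_*/2-1)$ as a function on $[0,1]$ and approximate it in $L^1$ by a smooth periodic $s(y)$. Then

$$Z_s(p)=\int_0^1\min\{p\gamma/2,\ \gamma+s(y)\}\,dy \tag{31}$$

is as close to $Z$ on $[2,P]$ as we wish.

By (23), the exponent in the upper bound (30) is the average of $\min(ph_0,\gamma+s)$ over the $L$ levels of a period. It differs from $Z_s(p)$ by at most $P(\gamma/2-h_0)+O(1/L)$.

For the lower bound, consider the wave numbers $K=\Lambda(C_*^NM)^n$, $n\ge0$, with $C_*^NMK\le1/r$. As the $K_i$ in (16), take those at which $\gamma+s<p\gamma/2$. We have $N/\ln M\le1/\ln N$, and the sum over $n$ is a Riemann sum whose step tends to zero as $L\to\infty$. The exponent in (16) is therefore

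$$\frac{p\gamma}2-\int_0^1\Big[\frac{p\gamma}2-\gamma-s(y)\Big]_+dy=Z_s(p),$$

up to an error $O(1/\ln N)$ and an error that vanishes as $L\to\infty$ at fixed $N$. We choose $h_0$ close to $\gamma/2$, and then $B$, $\Lambda$, $N$ and $L$ large, in this order. This proves (II).

Now let us show that the velocity correlation functions can be made blind to $s$. In the argument just given, $B$, $\Lambda$ and $N$ depend on $P$ and $\varepsilon$ but not on $Z$. In (I) and (III), likewise, one background and one $N_0$ serve all $\zeta\in[\gamma,h_0q]$. The flows of one family thus differ only by the factor $M^{-s}\le1$ in (6).

We launch bursts at the common rate $e^{-N}\ell^{-\gamma}\rho(d\ell)$ and give each burst a random angle $A$. Each of its kicks is replaced by four successive pulses, with displacements ${\bf u}/2$, $Aw{\bf n}$, $-{\bf u}/2$ and $-Aw{\bf n}$. Their net displacement is

$$\tfrac12a\,{\bf e}\,\big[\sin({\bf n}\cdot{\bf x}/w+\alpha)-\sin({\bf n}\cdot{\bf x}/w+\alpha+A)\big].$$

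This is the kick (5) if $A\in\pi+2\pi\mathbb Z$, and it is zero if $A\in2\pi\mathbb Z$.

Moments need not determine a variable modulo $2\pi$, as is known from quantum interference [17]. Take a rapidly decreasing smooth probability density $f$ whose Fourier transform is supported in $(-1,1)$. Poisson summation gives

$$2\pi\sum_{m\in\mathbb Z}(A_0+2\pi m)^nf(A_0+2\pi m)=\int A^nf(A)\,dA\qquad(n=0,1,2,\dots).$$

The choices $A_0=\pi$ and $A_0=0$ thus define two probability laws with the same moments. Draw $A$ from the first with probability $M^{-s}$, and from the second otherwise. The effective bursts then have exactly the rate (6).

To make the order of the pulses visible in the correlation functions, give each pulse a duration $\tau\ell^\gamma$. Our white flow is the limit $\tau\to0$ at fixed $\kappa$ and $\eta$. By Campbell's formula, every multi-time, multi-point velocity cumulant is an integral, over a single event, of a product of its velocities. That product is a polynomial in $A$. The cumulant is therefore independent of $s$ for every $\tau>0$, and (IV) is proved.

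To conclude, among self-similar white flows the exponents of order $p\ge2$ obey no closed universal constraint beyond (1), and each single exponent takes every permitted value below the normal one. The continuous dependence on non-Gaussianity found in [5] requires control of the tail of the stretching distribution, which the smallness of each cumulant does not provide. By (IV), no expansion in velocity cumulants can determine the exponents in general, even if it is carried to all orders. We have not shown that the normal value $\zeta_q=q\gamma/2$ is attained, or that a general admissible curve is realized with $\varepsilon=0$. It also remains to find how much of this freedom survives when the stirring events last a finite fraction of the turnover time.

---

[1] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[2] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995).

[3] M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995).

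[4] B. I. Shraiman and E. D. Siggia, C. R. Acad. Sci. **321**, 279 (1995).

[5] M. Chertkov, G. Falkovich and V. Lebedev, Phys. Rev. Lett. **76**, 3707 (1996); arXiv:chao-dyn/9601016.

[6] L. Ts. Adzhemyan, N. V. Antonov and J. Honkonen, arXiv:nlin/0204044; see also N. V. Antonov, arXiv:chao-dyn/9808011.

[7] K. H. Andersen and P. Muratore-Ginanneschi, arXiv:chao-dyn/9902007.

[8] E. Hess-Childs and K. Rowan, arXiv:2508.00115.

[9] S. Armstrong and S. Zahedi, arXiv:2612.50939, and the companion papers described there.

[10] R. T. Pierrehumbert, Chaos Solitons Fractals **4**, 1091 (1994).

[11] A. R. Kerstein, J. Fluid Mech. **231**, 361 (1991); J. Kalda, Phys. Rev. Lett. **84**, 471 (2000); see also arXiv:0710.5003.

[12] S. Armstrong and V. Vicol, *Anomalous diffusion by fractal homogenization*, Ann. PDE **11**, 2 (2025).

[13] S. Jaffard, J. Math. Pures Appl. **79**, 525 (2000). For increment distributions obeying the four-fifths law, see arXiv:2612.26698.

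[14] M. Coghi and M. Maurelli, Nonlinearity **39**, 055003 (2026); L. Galeati, F. Grotto and M. Maurelli, arXiv:2407.16668. The survival of an oscillation of scale $r$ for a time $r^\gamma$ is used, for prepared initial data in the Gaussian model, by M. Bagnara and U. Pappalettera, arXiv:2612.46979.

[15] R. Danchin, J. Math. Pures Appl. **76**, 609 (1997).

[16] M. Vishik, Arch. Ration. Mech. Anal. **145**, 197 (1998).

[17] Y. Aharonov, H. Pendleton and A. Petersen, Int. J. Theor. Phys. **2**, 213 (1969); R. Sala Mayato, P. Loughlin and L. Cohen, arXiv:2001.02134.
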